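\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\Large\sc The Hall--Lucha Conjecture for \\ Semirelativistic Many-Boson Systems
\footnotetext{2020 MS Classification: Primary 81V70, 35P15; Secondary 47D08, 15A45, 26D10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hall and Lucha conjectured a lower bound, in terms of an explicit one-body operator, for the ground state
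energy of $N$ bosons with kinetic energy $\sqrt{p^2+m^2}$ and an attractive pair potential $V$. We prove the
bound for all $N$, all $m\geq 0$ and in every dimension when $V(x)=g(|x|^2)$ with $g'$ completely monotone.
This includes the Coulomb, Yukawa, exponential, logarithmic, linear and Cornell potentials. We also show that
for general attractive potentials the conjecture is false, for every $N\geq 3$ and every $m\geq 0$. The lower
bound follows from an inequality of Brascamp--Lieb type with one tight frame in position space and another
in momentum space.
\end{abstract}

\section{Introduction}

Upper bounds on the ground state energy of a many-body system come from trial functions, while accurate
lower bounds are much harder to obtain. For non-relativistic bosons with pair interactions a standard
tool is the Hall--Post inequality \cite{P,HP}, reviewed in \cite{RVV}. Once the centre of mass is removed, the
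kinetic energy is a sum of squares of relative momenta, so the Hamiltonian is a sum of two-body operators.
The resulting bound is exact for harmonic forces and is very accurate for many others.

Models of hadrons and of boson stars use instead the semirelativistic Hamiltonian
\begin{equation}\label{Salpeter}
H_N=\sum_{i=1}^N\sqrt{|p_i|^2+m^2}+\sum_{i<j}V(x_i-x_j),\qquad p_i=-i\nabla_{x_i},\quad m\geq 0 .
\end{equation}
Its kinetic energy is not quadratic, and the decomposition is lost. Let $E_N$ be its ground state energy.
Splitting $H_N$ into pairs gives
\begin{equation}\label{HL}
E_N\;\geq\;\inf\operatorname{Spec}\left(N\sqrt{\lambda|p|^2+m^2}+\binom N2V(x)\right)
\end{equation}
with $\lambda=1$; see \cite{LT,MR,HL09}. This discards the motion of each pair as a whole. In 2007 Hall and
Lucha \cite[(2.11)]{HL07a} conjectured that for attractive $V$ the inequality \eqref{HL} holds with
$$
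\lambda=\lambda_N:=\frac{2(N-1)}{N}.
$$
This is the value that reproduces the Hall--Post inequality as $m\to\infty$.

The conjectured bound is known for $V(x)=|x|^2$, where the potential is quadratic and position and momentum
can exchange roles \cite{HLS02}. Comparison with oscillators gives weaker bounds when $V$ is a convex function
of $|x|^2$ \cite{HLS04}. For the Coulomb potential and for some short-range potentials, Hall and Lucha gave
bounds in terms of a Klein--Gordon problem \cite{HL06,HL09}. Proofs of the conjecture for arbitrary attractive
$V$ were put forward for $N=3$, and for $N=4$ with $m=0$, in \cite{HL07a}, and for all $N$ with $m=0$ in
\cite{HL07b}. We shall see that these last statements are incorrect. The argument in \cite{HL07a} treats the
mean lengths of the momenta and of their differences as the lengths in a single regular figure, which
permutation symmetry does not justify.

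In this paper we settle the conjecture as stated, and we prove it for the attractive potentials most used in
applications. On the positive side, \eqref{HL} holds with $\lambda=\lambda_N$ for all $N$, all $m\geq0$ and
in every dimension, whenever $V(x)=g(|x|^2)$ with $g'$ completely monotone (Theorem \ref{lower}). The class
contains $|x|^q/q$ for $0\neq q\leq 2$, the logarithmic, Yukawa, exponential and Gaussian potentials, and all
their positive combinations. The kinetic energy may be any Bernstein function of $|p|^2$. As consequences we
improve the constant in the many-particle fractional Hardy inequality (Corollary \ref{hardy}) and enlarge
the explicit stability region for $N$ gravitating bosons (Corollary \ref{star}). On the negative side, for
every $N\geq3$ and $m\geq 0$ the conjecture fails for some smooth convex potential, and for some attractive
potential with compact support (Theorem \ref{counter}). It also fails for $|x|^q$ when $m=0$, $q$ is slightly
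larger than $2$ and $N$ is large (Theorem \ref{power}). Thus the restriction $q\leq2$ cannot be removed.

The counterexamples show that the lower bound cannot come from an inequality between kinetic energies alone.
We compare semigroups instead (Theorem \ref{semigroup}). Under our assumptions the potential energy maps
Gaussians to mixtures of Gaussians, and after a Fourier transform the kinetic energy does the same. The
many-body semigroup thereby becomes an evolution on positive definite matrices. We construct a supersolution
of this evolution by applying a one-body function to the matrix and taking the determinant. The inequality
that makes this work is Lemma \ref{det}. Tight frames enter as in Ball's form of the Brascamp--Lieb inequality
\cite{Ball}, and the comparison is in the spirit of the heat flow proofs in \cite{CLL,BCCT}. Reducing an
inequality to determinants by means of Gaussian mixtures is a familiar device in convex geometry; see
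\cite{ENT}.

Section 2 contains the inequality for two frames. In Section 3 we apply it to $N$ bosons and construct the
counterexamples. Section 4 is an appendix on completely monotone functions, where the determinant inequality
is proved.

\section{An inequality for two frames}

Let $\cB$ be the set of smooth functions $f:(0,\infty)\to\R$ such that $f'$ is completely monotone, and let
$\cB_0$ be the subset on which $f(0):=f(0+)$ is finite. Up to an additive constant, the elements of $\cB_0$ are
the Bernstein functions. The facts about them that we need are listed in the Appendix.

Fix $d,n\geq1$. We write $x=(x_1,\dots,x_n)\in(\R^d)^n$ and $p=-i\nabla_x$. For $v\in\R^n$ we put
$v\cdot x=\sum_k v_kx_k\in\R^d$, and similarly for $v\cdot p$. The inner products of $\R^n$ and of $L^2$ are
denoted by $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, and the Fourier transform is unitary. A
\emph{tight frame} is a finite family of unit vectors $u_i\in\R^n$ with weights $\alpha_i>0$ such that
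$\sum_i\alpha_iu_iu_i^T=I$. In that case
\begin{equation}\label{frame}
\sum_i\alpha_i\langle u_i,Mu_i\rangle=\Tr M\quad\text{for every $n\times n$ matrix } M,
\qquad \sum_i\alpha_i=n .
\end{equation}
Given two tight frames $(u_i,\alpha_i)$ and $(v_j,\beta_j)$, we compare
\begin{equation}\label{Hh}
H=\sum_i\alpha_if(|u_i\cdot p|^2)+\sum_j\beta_jg(|v_j\cdot x|^2)\quad\text{on }L^2(\R^{dn})
\end{equation}
with $h=f(|p|^2)+g(|x|^2)$ on $L^2(\R^d)$.

All operators are understood as quadratic forms. A unit vector $\psi$ is \emph{admissible} for such a sum if
the positive part of each term has finite expectation in $\psi$. Then $(\psi,H\psi)\in[-\infty,\infty)$ is well
defined, and $e(H)$ denotes its infimum over admissible $\psi$. If every term is bounded below and locally
bounded, the form is closed and densely defined, and $e(H)$ is the bottom of the spectrum of the associated
self-adjoint operator.

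We use the monotone convergence theorem for forms \cite{S}: if closed forms that are bounded below increase
to a densely defined form, then their semigroups converge strongly to the semigroup of the limit. In
particular, $e^{-tH}$ preserves positivity when $f\in\cB_0$ and $g$ is bounded below and locally bounded.
Indeed, replace $f$ by the functions $f_k$ in \eqref{approx} and $g$ by $\min(g,k)$. The resulting operator is
a constant minus a bounded positivity preserving operator, and we can let $k\to\infty$. We shall combine this
with the following standard fact.

\begin{lem}\label{positive}
Let $H$ be self-adjoint and bounded below on $L^2$, and suppose that $e^{-tH}$ preserves positivity. If
$\Omega\in L^2$ is strictly positive and $(\Omega,e^{-tH}\Omega)\leq Ce^{-tE}$ for all $t\geq0$, then $H\geq E$.
\end{lem}
\begin{proof}
If $|\psi|\leq c\,\Omega$, then $(\psi,e^{-tH}\psi)\leq c^2Ce^{-tE}$ for all $t$. Hence the spectral measure of
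$\psi$ is supported in $[E,\infty)$. Such functions $\psi$ are dense.
\end{proof}

For $a>0$ and a positive definite $n\times n$ matrix $A$ define
$$
\gamma_a(x)=e^{-a|x|^2/2}\ \text{ on }\R^d,\qquad
G_A(x)=\exp\Big(-\frac12\sum_{k,l}A_{kl}\,x_k\cdot x_l\Big)\ \text{ on }(\R^d)^n .
$$

\begin{thm}\label{semigroup}
Let $f,g\in\cB_0$. For any two tight frames and all $t\geq0$,
\begin{equation}\label{sg}
(G_I,e^{-tH}G_I)\leq(\gamma_1,e^{-th}\gamma_1)^n .
\end{equation}
\end{thm}
\begin{proof}
In the first three steps we assume that
\begin{equation}\label{bounded}
f(r)=-\int e^{-sr/2}\,\nu(ds),\qquad g(r)=-\int e^{-\tau r/2}\,\mu(d\tau),
\end{equation}
where $\nu$ and $\mu$ are finite positive measures on $[0,\infty)$. Then $H$ and $h$ are bounded.

\medskip\noindent
\emph{(Step 1)} We compute the action of $H$ on Gaussians. Clearly
$e^{-\tau|v\cdot x|^2/2}G_A=G_{A+\tau vv^T}$. Applying the same identity to
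$\widehat{G_A}=(\det A)^{-d/2}G_{A^{-1}}$ gives
$$
e^{-s|u_i\cdot p|^2/2}\,G_A=\Big(\frac{\det A_{i,s}}{\det A}\Big)^{d/2}G_{A_{i,s}},\qquad
A_{i,s}:=(A^{-1}+su_iu_i^T)^{-1}.
$$
For a non-negative continuous function $F$ of $A$, put
$$
\cL F(A)=\sum_j\beta_j\int F(A+\tau v_jv_j^T)\,\mu(d\tau)
+\sum_i\alpha_i\int\Big(\frac{\det A_{i,s}}{\det A}\Big)^{d/2}F(A_{i,s})\,\nu(ds).
$$
The map $\cL$ is additive and order preserving. If $0\leq\Psi\in L^2$ and $F(A)=(\Psi,G_A)$, then
$\cL F(A)=(\Psi,-HG_A)=(-H\Psi,G_A)$, and $-H\Psi\geq0$. Hence, with $F_0(A)=(G_I,G_A)$,
\begin{equation}\label{powers}
\cL^kF_0(A)=(G_I,(-H)^kG_A),\qquad k=0,1,2,\dots
\end{equation}

\medskip\noindent
\emph{(Step 2)} Let $\phi_t=e^{-th}\gamma_1$. The operator $-h$ preserves positivity. So does its conjugate by
the Fourier transform, which has the same form with $\mu$ and $\nu$ exchanged. The exponential series
therefore gives $\phi_t\geq\gamma_1$ and $\widehat{\phi_t}\geq\gamma_1$. Consequently both
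$$
\theta_t(a)=(\phi_t,\gamma_a)\qquad\text{and}\qquad\tilde\theta_t(b)=(\widehat{\phi_t},\gamma_b)
$$
are Laplace transforms of non-zero positive measures on $[0,\infty)$. By Parseval's identity,
\begin{equation}\label{duality}
\theta_t(a)=a^{-d/2}\,\tilde\theta_t(1/a).
\end{equation}
We have $\partial_t\theta_t(a)=(\phi_t,-h\gamma_a)$. Evaluating the kinetic term in Fourier space and using
\eqref{duality}, we get
\begin{equation}\label{onebody}
\partial_t\log\theta_t(a)=M_t(a)+\tilde M_t(1/a),
\end{equation}
where
$$
M_t(a)=\int\frac{\theta_t(a+\tau)}{\theta_t(a)}\,\mu(d\tau),\qquad
\tilde M_t(b)=\int\frac{\tilde\theta_t(b+s)}{\tilde\theta_t(b)}\,\nu(ds).
$$

\medskip\noindent
\emph{(Step 3)} Using the functional calculus of symmetric matrices and \eqref{duality}, define
$$
\Theta_t(A)=\det\theta_t(A)=(\det A)^{-d/2}\det\tilde\theta_t(A^{-1}).
$$
Since $\theta_0(a)=(2\pi/(1+a))^{d/2}$, we have $\Theta_0=F_0$. We insert the first expression for $\Theta_t$ in
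the first sum defining $\cL$, and the second expression in the second sum. This gives
$$
\frac{\cL\Theta_t(A)}{\Theta_t(A)}
=\sum_j\beta_j\int\frac{\det\theta_t(A+\tau v_jv_j^T)}{\det\theta_t(A)}\,\mu(d\tau)
+\sum_i\alpha_i\int\frac{\det\tilde\theta_t(A^{-1}+su_iu_i^T)}{\det\tilde\theta_t(A^{-1})}\,\nu(ds).
$$
Lemma \ref{det} applies to both $\theta_t$ and $\tilde\theta_t$. Together with \eqref{frame} and
\eqref{onebody} it yields
\begin{align*}
\frac{\cL\Theta_t(A)}{\Theta_t(A)}
&\leq\sum_j\beta_j\langle v_j,M_t(A)v_j\rangle+\sum_i\alpha_i\langle u_i,\tilde M_t(A^{-1})u_i\rangle\\
&=\Tr M_t(A)+\Tr\tilde M_t(A^{-1})=\partial_t\log\Theta_t(A).
\end{align*}
Thus $\Theta_t\geq F_0+\int_0^t\cL\Theta_r\,dr$. Since $\cL$ is order preserving, induction on $K$ shows that
$$
\Theta_t\geq\sum_{k=0}^K\frac{t^k}{k!}\,\cL^kF_0\qquad\text{for all }t\geq0,\ K\geq0 .
$$
Take $A=I$, let $K\to\infty$ and use \eqref{powers}. As $\Theta_t(I)=\theta_t(1)^n$, the result is \eqref{sg}.

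\medskip\noindent
\emph{(Step 4)} Adding a constant $c$ to $f$ or $g$ adds $nc$ to $H$ and $c$ to $h$, so it does not affect
\eqref{sg}. By \eqref{approx}, any $f,g\in\cB_0$ are increasing limits of functions of the form \eqref{bounded}
plus constants. The corresponding forms increase to those of $H$ and $h$. The semigroups therefore converge
strongly, and \eqref{sg} passes to the limit.
\end{proof}

The bound on the energy also holds for singular functions.

\begin{thm}\label{energy}
Let $f,g\in\cB$. For any two tight frames, $e(H)\geq n\,e(h)$.
\end{thm}
\begin{proof}
If $f,g\in\cB_0$, then \eqref{sg} gives $(G_I,e^{-tH}G_I)\leq\|\gamma_1\|^{2n}e^{-tn\,e(h)}$, and Lemma
\ref{positive} applies.

In general, replace $f$ and $g$ by $f(\cdot+\varepsilon)$ and $g(\cdot+\varepsilon)$ with $0<\varepsilon<1$.
These belong to $\cB_0$. Call the new operators $H^\varepsilon$ and $h^\varepsilon$. Since $f$ and $g$ are
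non-decreasing, $e(h^\varepsilon)\geq e(h)$. Since they are concave, the shift increases their positive parts
by a bounded amount. Hence a vector $\Psi$ that is admissible for $H$ is admissible for $H^\varepsilon$, and
$(\Psi,H^\varepsilon\Psi)\geq n\,e(h)$. By monotone convergence the left hand side decreases to $(\Psi,H\Psi)$
as $\varepsilon\downarrow0$.
\end{proof}

Equality holds when both frames are the same orthonormal basis, since then the variables separate.

\section{Ground state energy of $H_N$}
\subsection{Removal of the centre of mass}

In this section $N\geq2$, $f\in\cB_0$ and $V(x)=g(|x|^2)$, where $g$ is continuous on $(0,\infty)$. We consider
$$
H_N=\sum_{i=1}^Nf(|p_i|^2)+\sum_{i<j}V(x_i-x_j)\quad\text{on }L^2(\R^{dN}).
$$
The operator \eqref{Salpeter} corresponds to $f(r)=\sqrt{r+m^2}$. Let $E_N$ be the infimum of $(\Psi,H_N\Psi)$
over admissible $\Psi$ that are symmetric under permutations of the particles, and put
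$$
L_N=e\Big(Nf(\lambda_N|p|^2)+\binom N2V(x)\Big).
$$
The conjecture of Hall and Lucha is the inequality $E_N\geq L_N$.

Identify the hyperplane orthogonal to $(1,\dots,1)\in\R^N$ isometrically with $\R^{N-1}$. Let $w_i$ be the
orthogonal projection of the $i$-th basis vector onto it. Then
$$
\langle w_i,w_j\rangle=\delta_{ij}-\frac1N,\qquad\sum_iw_i=0,\qquad\sum_iw_iw_i^T=I,
$$
and hence $\sum_{i<j}(w_i-w_j)(w_i-w_j)^T=N\,I$. It follows that
\begin{equation}\label{frames}
u_i=\sqrt{\frac N{N-1}}\;w_i,\quad\alpha_i=\frac{N-1}N\qquad\text{and}\qquad
v_{ij}=\frac{w_i-w_j}{\sqrt2},\quad\beta_{ij}=\frac2N\quad(i<j)
\end{equation}
are two tight frames in $\R^{N-1}$.

Introduce orthogonal coordinates $(y,R)\in(\R^d)^{N-1}\times\R^d$ by $x_i=w_i\cdot y+R/\sqrt N$. Then
$p_i=w_i\cdot p_y+p_R/\sqrt N$. Setting $p_R=0$ gives the Hamiltonian in the rest frame,
\begin{equation}\label{rest}
H_N^0=\sum_i\alpha_i\tilde f(|u_i\cdot p_y|^2)+\sum_{i<j}\beta_{ij}\,\tilde g(|v_{ij}\cdot y|^2),
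\end{equation}
where
$$
\tilde f(r)=\frac N{N-1}\,f\Big(\frac{N-1}N\,r\Big),\qquad\tilde g(r)=\frac N2\,g(2r).
$$
This is of the form \eqref{Hh} with $n=N-1$. A dilation by $\sqrt2$ shows that
\begin{equation}\label{LN}
L_N=(N-1)\,e(\tilde h),\qquad\tilde h=\tilde f(|p|^2)+\tilde g(|x|^2).
\end{equation}
Permutations of the particles act on $y$ by orthogonal maps. The next lemma shows that $E_N$ agrees with the
rest frame energy considered in \cite{HL07a}. Its first half is a version of the Hoffmann-Ostenhof inequality;
see \cite{LS}.

\begin{lem}\label{com}
The infima of $H_N$ and $H_N^0$ over admissible vectors coincide. The same holds for the infima over symmetric
admissible vectors.
\end{lem}
\begin{proof}
We may assume that $f(0)=0$. Let $\Psi$ be admissible for $H_N$ and put
$\Phi(y)=(\int|\Psi(y,R)|^2dR)^{1/2}$. Then $\Phi$ has the same potential energy as $\Psi$, and it is symmetric
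if $\Psi$ is. For $z\in\R^d$ the Cauchy--Schwarz inequality in $R$ gives
$$
|(\Psi,e^{iz\cdot p_i}\Psi)|\leq(\Phi,e^{iz\cdot(w_i\cdot p_y)}\Phi).
$$
Averaging over Gaussian $z$ we get $(\Psi,e^{-s|p_i|^2/2}\Psi)\leq(\Phi,e^{-s|w_i\cdot p_y|^2/2}\Phi)$. By
\eqref{approx} and monotone convergence, $(\Phi,f(|w_i\cdot p_y|^2)\Phi)\leq(\Psi,f(|p_i|^2)\Psi)$. Thus $\Phi$
is admissible and $(\Phi,H_N^0\Phi)\leq(\Psi,H_N\Psi)$.

Conversely, let $\Phi$ be admissible for $H_N^0$. Take $\Psi(y,R)=\Phi(y)\,\ell^{-d/2}\chi(R/\ell)$, where
$\chi$ is a normalized Gaussian and $\ell\geq 1$. Since $f$ is non-decreasing and concave with $f(0)=0$, we have
$f(|\xi+\eta|^2)\leq2f(|\xi|^2)+2f(|\eta|^2)$. Dominated convergence in momentum space then gives
$(\Psi,H_N\Psi)\to(\Phi,H_N^0\Phi)$ as $\ell\to\infty$.
\end{proof}

\subsection{Lower bounds}

\begin{thm}\label{lower}
Let $d\geq1$, $N\geq2$, $f\in\cB_0$ and $V(x)=g(|x|^2)$ with $g\in\cB$. Then
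$$
E_N\geq e(H_N)\geq L_N .
$$
In particular, the Hall--Lucha bound holds for these potentials for all $m\geq0$.
\end{thm}
\begin{proof}
The functions $\tilde f$ and $\tilde g$ belong to $\cB$. By Lemma \ref{com}, Theorem \ref{energy} applied to
\eqref{rest}, and \eqref{LN},
$$
e(H_N)=e(H_N^0)\geq(N-1)\,e(\tilde h)=L_N.\qedhere
$$
\end{proof}

\begin{rem}
The trial functions $G_{aI}$ show that $E_N$ is at most the Gaussian variational energy of the one-body
operator defining $L_N$; see \cite{HLS04,HL07a}. Theorem \ref{lower} therefore determines $E_N$ as accurately
as a Gaussian approximates that one-body problem. For $d=3$, $m=0$ and $V(x)=|x|$, scaling gives
$$
e(|p|+|x|)\;\leq\;\frac{E_N}{N}\Big(\frac{2N}{(N-1)^3}\Big)^{1/4}\;\leq\;\frac4{\sqrt\pi}\approx2.2568
\qquad\text{for all }N\geq2 .
$$
The numerical value of the left hand side quoted in \cite{HL07a} is $2.2322$. The two bounds thus differ by
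about $1.1\%$. With $\lambda=1$ in \eqref{HL} the difference tends to about $20\%$ as $N\to\infty$.
\end{rem}

For $0<s\leq1$ and $d>2s$, the sharp Hardy inequality \cite{He} states that
$$
(-\Delta)^s\geq C_{d,s}\,|x|^{-2s},\qquad
C_{d,s}=2^{2s}\,\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}.
$$

\begin{cor}\label{hardy}
Let $0<s\leq1$, $d>2s$ and $N\geq2$. Then, as forms on $H^s(\R^{dN})$,
$$
\sum_{i=1}^N(-\Delta_i)^s\;\geq\;\Big(\frac{2(N-1)}N\Big)^{s}\,\frac{2C_{d,s}}{N-1}
\sum_{i<j}\frac1{|x_i-x_j|^{2s}} .
$$
\end{cor}
\begin{proof}
Take $f(r)=r^s$ and $g(r)=-\kappa r^{-s}$ in Theorem \ref{lower}. We have $L_N\geq0$ as soon as
$\binom N2\kappa\leq N\lambda_N^sC_{d,s}$.
\end{proof}

For $s=1$ this is the constant $(d-2)^2/N$ of \cite[Theorem 2.1]{HHLT}. For $s<1$ a summation over pairs gives
the constant $2C_{d,s}/(N-1)$. Mahadevan, Olivares and Zuniga \cite{MOZ} improved on it by another method when
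$N>d+1$ and $d\geq4-2s$. Corollary \ref{hardy} improves on it for all $N\geq3$ and all $d>2s$.

\begin{cor}\label{star}
Let $d=3$, and let $H_N$ be given by \eqref{Salpeter} with $V(x)=-\kappa/|x|$, $\kappa>0$. If
$N(N-1)\kappa^2\leq32/\pi^2$, then
$$
E_N\geq Nm\sqrt{1-\frac{\pi^2}{32}\,N(N-1)\kappa^2}\,.
$$
\end{cor}
\begin{proof}
After a dilation, $L_N=N\,e\big(\sqrt{|p|^2+m^2}-\alpha/|x|\big)$ with
$\alpha^2=(N-1)^2\kappa^2/(4\lambda_N)=N(N-1)\kappa^2/8$. Herbst \cite{He} proved that
$\sqrt{|p|^2+m^2}-\alpha/|x|\geq m\sqrt{1-(\pi\alpha/2)^2}$ for $0\leq\alpha\leq2/\pi$.
\end{proof}

For $N\geq3$ this stability region is strictly larger than the region $(N-1)\kappa\leq4/\pi$ obtained from
pairs \cite{LT,MR}. Since $32/\pi^2>3.24$, it is also larger than the region $N(N-1)\kappa^2<2$ of \cite{HL06}.
The limit of the critical value of $N\kappa$ as $N\to\infty$ was identified by Lieb and Yau \cite{LY}. Corollary
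\ref{star} does not reach that limit, but it is explicit and holds for every $N$.

\subsection{Counterexamples}

We first choose the potential so that the one-body problem has a Gaussian ground state. The many-body Gaussian
then has energy exactly $L_N$, but it is not an eigenfunction.

\begin{thm}\label{counter}
Let $d\geq1$ and $N\geq3$, and suppose that $f\in\cB_0$ is not affine.
\begin{enumerate}
\item There is a smooth convex radial potential $V$, strictly increasing in $|x|$, for which $E_N<L_N$.
\item If $f$ is unbounded, there is also a continuous radial potential $V\leq0$ with compact support,
non-decreasing in $|x|$, for which $E_N<L_N$.
\end{enumerate}
In particular, the Hall--Lucha conjecture is false for every $N\geq3$ and every $m\geq0$.
\end{thm}
\begin{proof}
Write $\tilde f$ in the form \eqref{LK}. Its measure $\nu$ is non-zero because $f$ is not affine. We have
$|p|^2\gamma_1=(d-|x|^2)\gamma_1$ and $e^{-s|p|^2/2}\gamma_1=(1+s)^{-d/2}\gamma_{1/(1+s)}$. Therefore
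\begin{equation}\label{gaussian}
\tilde f(|p|^2)\gamma_1=-\tilde g(|x|^2)\gamma_1,
\end{equation}
where
$$
\tilde g(r):=-\tilde f(0)+b(r-d)+\int\left[(1+s)^{-d/2}\exp\Big(\frac{sr}{2(1+s)}\Big)-1\right]\nu(ds).
$$
The integral converges, since the integrand is $O(\min(s,1))$ locally uniformly in $r$. Expanding the
exponential shows that $\tilde g(r)=\sum_{k\geq0}c_kr^k$ is entire, with $c_k>0$ for every $k\geq1$. Hence
$V(x)=\frac2N\,\tilde g(|x|^2/2)$ is smooth, convex and strictly increasing in $|x|$, and it tends to infinity.

Both sides of \eqref{gaussian} are in $L^2$. Thus $\gamma_1$ lies in the domain of $\tilde h$ and
$\tilde h\gamma_1=0$. Lemma \ref{positive} gives $e(\tilde h)=0$, so $L_N=0$ by \eqref{LN}.

Let $G=G_I$ on $(\R^d)^{N-1}$, which is a symmetric function. For any unit vector $u$, the function $G$ is the
product of $\gamma_1(u\cdot y)$ and a Gaussian in the orthogonal variables. By \eqref{gaussian},
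$$
\tilde f(|u\cdot p_y|^2)\,G=-\tilde g(|u\cdot y|^2)\,G\in L^2 .
$$
Hence $G$ lies in the domain of $H_N^0$, and $H_N^0G=UG$ with
$$
U(y)=\sum_{i<j}\beta_{ij}\,\tilde g(|v_{ij}\cdot y|^2)-\sum_i\alpha_i\,\tilde g(|u_i\cdot y|^2).
$$
The integral $\int\tilde g(|u\cdot y|^2)G^2dy$ does not depend on $u$, and both families of weights add up to
$N-1$. Therefore $(G,H_N^0G)=0$.

We claim that $U\not\equiv0$. For $z\in\R^d$ let $y$ have the components $y_l=(u_1)_l\,z$. Then
$$
U(y)=\sum_{k\geq0}c_kb_k|z|^{2k},\qquad
b_k=\sum_{i<j}\beta_{ij}\langle v_{ij},u_1\rangle^{2k}-\sum_i\alpha_i\langle u_i,u_1\rangle^{2k}.
$$
By \eqref{frames}, $\langle v_{ij},u_1\rangle^2\leq N/(2(N-1))$, which is less than $1$ since $N\geq3$. The first
sum in $b_k$ thus tends to zero, while the second is at least $\alpha_1$. So $c_kb_k\neq0$ for large $k$, and the
claim follows.

If $H_N^0$ were non-negative on symmetric functions, then $(G,H_N^0G)=0$ would force $H_N^0G=0$, contrary to the
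claim. By Lemma \ref{com} we conclude that $E_N<0=L_N$. This proves the first assertion.

For the second, let $V_M=\min(V,M)$, and indicate the potential in the notation. Clearly
$E_N(V_M)\leq E_N(V)<0$ and $L_N(V_M)\leq0$. We show that $L_N(V_M)\to0$ as $M\to\infty$. Choose admissible
one-body vectors $\psi_M$ with energy at most $L_N(V_M)+1/M$. Their kinetic and potential energies are bounded
separately. Since $f$ and $V$ tend to infinity, the measures $|\psi_M|^2dx$ and $|\widehat{\psi_M}|^2dp$ are
tight along any sequence $M\to\infty$. By the Kolmogorov--Riesz criterion, a subsequence converges in $L^2$.
Fatou's lemma then gives $\liminf L_N(V_M)\geq L_N(V)=0$.

Thus $E_N(V_M)<L_N(V_M)$ for large $M$. Passing to $V_M-M$ lowers both sides by $\binom N2M$, and this potential
has the required properties.
\end{proof}

For affine $f$ the inequality $E_N\geq L_N$ is the Hall--Post inequality, and it holds for every $V$. Among
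Bernstein functions of $|p|^2$, this property therefore characterizes the non-relativistic kinetic energy.

We turn to power potentials. The next theorem shows that $\lambda_N$ is asymptotically optimal, and that the
bound breaks down as soon as the exponent exceeds $2$.

\begin{thm}\label{power}
Let $d\geq1$, $m=0$ and $V(x)=|x|^q$. For $q=2$ we have $L_N\leq E_N\leq(N/(N-1))^{1/3}L_N$. There is
$\delta_0>0$ such that for $2<q<2+\delta_0$,
$$
\limsup_{N\to\infty}\frac{E_N}{L_N}<1 .
$$
\end{thm}
\begin{proof}
Put $\epsilon(q)=e(|p|+|x|^q)>0$ and $h=|p|+|x|^2$. The Fourier transform turns $h$ into the Schr\"odinger
operator $-\Delta+|k|$. This observation is used in \cite{HLS02}, and in \cite{LM} it leads to the complete
solution for $d=1$ in terms of Airy functions. We need only the following consequences. The eigenvalue
$\epsilon(2)$ is simple and isolated. The normalized ground state $\varphi$ can be chosen so that
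$\widehat\varphi$ is positive, and $\widehat\varphi$ decays exponentially and satisfies
$\Delta\widehat\varphi=(|k|-\epsilon(2))\widehat\varphi$. In particular $\varphi$ is not a Gaussian, and
$|x|^2\varphi\in L^2$.

Let $X,X'$ be independent random vectors with density $|\varphi|^2$, and put $Y=(X-X')/\sqrt2$. Then
$\E|X|^4<\infty$, and $\E|Y|^2=\E|X|^2$ since $\varphi$ is even. With $a=\sqrt2N$ and $b=\binom N2$, scaling gives
$$
L_N=\Big(\frac{N-1}N\Big)^{\frac q{2(q+1)}}a^{\frac q{q+1}}\,b^{\frac1{q+1}}\,\epsilon(q).
$$
As a trial function for $H_N$ take the product of $N$ copies of $\varphi$, dilated by the factor $\sigma/\sqrt2$
with $\sigma^{q+1}=a/b$. For $2\leq q\leq4$ its energy is
$a\sigma^{-1}(\varphi,|p|\varphi)+b\sigma^q\,\E|Y|^q$. Hence
\begin{equation}\label{ratio}
\frac{E_N}{L_N}\leq\Big(\frac N{N-1}\Big)^{\frac q{2(q+1)}}\,
\frac{(\varphi,|p|\varphi)+\E|Y|^q}{\epsilon(q)} .
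\end{equation}
For $q=2$ the last fraction equals $1$. Together with Theorem \ref{lower} this proves the first assertion.

Next we show that $X$ is a mixture of Gaussians. Let $\cC$ be the closed convex cone in $L^2(\R^d)$ generated by
the functions $\gamma_a$, $a>0$. By Steps 1 and 4 in the proof of Theorem \ref{semigroup}, with $n=1$, the
semigroup $e^{-th}$ maps $\cC$ into itself. Since
$$
e^{t\epsilon(2)}e^{-th}\gamma_1\to(\varphi,\gamma_1)\,\varphi\quad\text{as }t\to\infty,\qquad
(\varphi,\gamma_1)=(\widehat\varphi,\gamma_1)>0,
$$
we get $\varphi\in\cC$. An $L^2$-convergent sequence has a subsequence that converges almost everywhere, so
$\varphi$ is a completely monotone function of $|x|^2$ (see the Appendix). The same is true of $\varphi^2$. By
Bernstein's theorem, $X$ has the law of $\sqrt S\,Z$, where $Z$ is a standard Gaussian vector and $S>0$ is
independent of $Z$. Moreover $\E S^2<\infty$, and $S$ is not constant because $\varphi$ is not a Gaussian.

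It follows that $Y$ has the law of $\sqrt{(S+S')/2}\;Z$, with $S'$ an independent copy of $S$. Let
$W(x)=|x|^2\log|x|$. The function $s\mapsto\E W(\sqrt s\,Z)=\frac d2\,s\log s+cs$ is strictly convex, so
$\E W(Y)<\E W(X)$. Fix $R>0$ so large that the bounded function $W_R=\min(W,R)$ satisfies
\begin{equation}\label{strict}
\E W(Y)<\E W_R(X).
\end{equation}

Now let $q=2+\delta$ with $\delta\downarrow0$. Since $\E|Y|^4<\infty$, the numerator in \eqref{ratio} equals
$$
\epsilon(2)+\delta\,\E W(Y)+O(\delta^2).
$$
On the other hand $|x|^{2+\delta}\geq|x|^2+\delta W_R(x)$. Perturbation theory for the simple isolated
eigenvalue $\epsilon(2)$ gives
$$
\epsilon(q)\geq e(h+\delta W_R)=\epsilon(2)+\delta\,\E W_R(X)+O(\delta^2).
$$
By \eqref{strict}, the last fraction in \eqref{ratio} is less than $1$ for all small $\delta>0$. It does not
depend on $N$, and the second assertion follows.
\end{proof}

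\begin{rem}
Complete monotonicity of $g'$ is a sufficient condition for $E_N\geq L_N$. We do not claim that it is necessary,
and we have not determined all the potentials for which the bound holds at given $N$ and $m$.
\end{rem}

\section{Appendix: Completely monotone functions}

The following facts can be found in \cite[Chapters 1 and 3]{SSV}. A smooth function $F$ on $(0,\infty)$ is
completely monotone if $(-1)^kF^{(k)}\geq0$ for all $k\geq0$. By Bernstein's theorem these are exactly the
Laplace transforms of positive measures on $[0,\infty)$. The class is closed under sums, products and pointwise
limits. It is also closed under limits almost everywhere, because convex functions that converge on a dense
set converge everywhere.

Every $f\in\cB_0$ has a representation
\begin{equation}\label{LK}
f(r)=f(0)+br+\int_{(0,\infty)}(1-e^{-sr/2})\,\nu(ds),\qquad b\geq0,\quad\int\min(s,1)\,\nu(ds)<\infty,
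\end{equation}
with a positive measure $\nu$. For every $k>0$ the function $e^{-(f-f(0))/k}$ is completely monotone and equals
$1$ at the origin. Hence there are finite positive measures $\nu_k$ on $[0,\infty)$ such that
\begin{equation}\label{approx}
f_k(r):=f(0)+k\big(1-e^{-(f(r)-f(0))/k}\big)=f(0)+k-\int e^{-sr/2}\,\nu_k(ds),
\end{equation}
and $f_k\uparrow f$ as $k\to\infty$.

The class $\cB$ is a convex cone. It contains $\sqrt{r+m^2}$, $\log r$, the powers $r^{q/2}/q$ with
$0\neq q\leq2$, and $-F$ for every completely monotone $F$. The choices $F(r)=e^{-a\sqrt r}/\sqrt r$,
$e^{-a\sqrt r}$ and $e^{-ar}$ with $a>0$ give the Yukawa, exponential and Gaussian potentials.

It remains to prove the determinant inequality used in Theorem \ref{semigroup}. When $\log\theta$ is itself
completely monotone, it follows from Jensen's inequality and the Golden--Thompson inequality, applied as in
\cite{A}. We need it for an arbitrary Laplace transform.

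\begin{lem}\label{det}
Let $\rho\neq0$ be a positive measure on $[0,\infty)$ such that $\theta(a)=\int e^{-ay}\rho(dy)$ is finite for
all $a>0$. Let $A$ be a real positive definite matrix, $v$ a unit vector and $\tau\geq0$. Then
$$
\frac{\det\theta(A+\tau vv^T)}{\det\theta(A)}\leq\big\langle v,\theta(A+\tau I)\,\theta(A)^{-1}v\big\rangle .
$$
\end{lem}
\begin{proof}
For $0\leq s\leq\tau$ put
$$
A_s=A+svv^T,\qquad w_s(a)=\frac{\theta(a+\tau-s)}{\theta(a)},\qquad
Q(s)=\det\theta(A_s)\,\langle v,w_s(A_s)v\rangle .
$$
The assertion is that $Q(\tau)\leq Q(0)$. We show that $Q'\leq0$.

Fix $s$, and write $r=\tau-s$, $\eta=\theta(\cdot+r)$ and $w=w_s=\eta/\theta$. Let $\pi$ be the spectral measure
of $A_s$ in the vector $v$, which is a probability measure. The Daleckii--Krein formula
\cite[Theorem V.3.3]{Bh} gives, for smooth $F$,
$$
\frac d{ds}\Tr F(A_s)=\int F'\,d\pi,\qquad
\frac d{ds}\langle v,F(A_s)v\rangle=\iint\frac{F(a)-F(b)}{a-b}\,\pi(da)\,\pi(db),
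$$
where the quotient means $F'(a)$ if $a=b$. We apply the first formula to $\log\theta$ and the second to $w$.
Since $\partial_sw_s=-\eta'/\theta$, we obtain
\begin{align*}
\frac{Q'(s)}{\det\theta(A_s)}
&=\int\frac{\theta'}\theta\,d\pi\int w\,d\pi+\iint\frac{w(a)-w(b)}{a-b}\,\pi(da)\,\pi(db)
-\int\frac{\eta'}\theta\,d\pi\\
&=\iint\frac{K(a,b)}{\theta(a)\theta(b)}\,\pi(da)\,\pi(db),
\end{align*}
where, after symmetrization in $a$ and $b$,
$$
K(a,b)=\frac{\eta(a)\theta(b)-\eta(b)\theta(a)}{a-b}
+\frac12\big[\theta'(b)\eta(a)-\eta'(a)\theta(b)+\theta'(a)\eta(b)-\eta'(b)\theta(a)\big].
$$

It suffices to show that $K\leq0$. Write $\eta$ as an integral in the variable $y$ and $\theta$ as an integral in
the variable $z$, and put $\omega=(a-b)(y-z)/2$. Then
$$
e^{-ay-bz}=e^{-(a+b)(y+z)/2}e^{-\omega},\qquad e^{-by-az}=e^{-(a+b)(y+z)/2}e^{\omega},
$$
and therefore
$$
K(a,b)=\iint e^{-ry}(y-z)\,e^{-(a+b)(y+z)/2}\Big(\cosh\omega-\frac{\sinh\omega}\omega\Big)\rho(dy)\,\rho(dz).
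$$
The last two factors are symmetric in $y$ and $z$, and they are non-negative because
$\cosh\omega\geq(\sinh\omega)/\omega$. Symmetrizing in $y$ and $z$ replaces $e^{-ry}(y-z)$ by
$\frac12(e^{-ry}-e^{-rz})(y-z)$, which is non-positive since $r\geq0$. Hence $K\leq0$.
\end{proof}

\end{document}
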